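\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\VF}{V_{\mathrm{Fermi}}}
\newcommand{\VK}{V_{\mathrm{kin}}}
\newcommand{\VA}{V_{\mathrm{ast}}}
\newcommand{\VS}{V_{\mathrm{spec}}}
\newcommand{\So}{S_{\mathrm{obs}}}

\begin{document}

\title{\textbf{Speed limits for intrinsic relative velocities and rigidity of spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In special relativity, Fermi relative velocities with respect to an inertial observer are subluminal. We prove a converse. If a smooth spacetime satisfies the strong energy condition and a single geodesic observer finds no superluminal Fermi velocity, then the spacetime is flat in every double cone of opening speed $\sqrt2$ centred on the observer and contained in its Fermi chart. The constant $\sqrt2$ is optimal. In vacuum, the whole chart is flat. These results follow from a comparison theorem for two metrics, which needs no symmetry, analyticity, completeness or weak-field assumption. We also prove an analogue for the astrometric velocity, and express both velocities intrinsically in an arbitrary spacetime.
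\end{abstract}

\section{Introduction}

General relativity does not single out a velocity for a distant body. Bol\'os \cite{B07} gave four coordinate-free definitions (\textit{kinematic}, \textit{Fermi}, \textit{spectroscopic} and \textit{astrometric}) and proved that in Minkowski spacetime
\begin{align}
\VF&=\bigl(1+g(S,\nabla_UU)\bigr)\VK,\label{sr1}\\
\VA&=\|\So\|\nabla_UU+\frac{\VS}{1+g\left(\VS,\So/\|\So\|\right)}.\label{sr2}
\end{align}
Here $U$ is the 4-velocity of the observer and $S$, $\So$ are the relative positions of the body. Since $\VK$ and $\VS$ have modulus less than $1$, these relations impose speed limits. In particular, $\|\VF\|<1$ for an inertial observer. The extension of (\ref{sr1}) and (\ref{sr2}) to curved spacetimes was posed as a problem in \cite{B07} and again in \cite{B11}.

The speed limits have since been studied for radial motion in highly symmetric spacetimes \cite{KC,KR,BK,BHK,K}. Klein and Randles \cite{KR} found superluminal Fermi velocities in the matter-dominated and radiation-dominated universes, but not in de Sitter spacetime. Bol\'os, Havens and Klein \cite{BHK} gave a criterion for their occurrence in Robertson--Walker spacetimes, and discussed them as a possible sign of expansion of space. We show that they are a general feature of attractive gravity. For example, they occur in every non-flat Fermi chart of every geodesic observer in every Ricci-flat spacetime. This holds even if the curvature vanishes near the observer, so it cannot be read from expansions about the world line such as that of \cite{MM}.

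A speed limit is an inclusion between two fields of light cones, and two other lines of work are close to ours. Visser, Bassett and Liberati \cite{VBL} showed, in linearized gravity and harmonic gauge, that the retarded field of matter satisfying the null energy condition narrows the light cones. Gao and Wald \cite{GW} pointed out that this depends on the gauge. Our result is nonlinear, uses the gauge determined by the observer, and goes in the opposite direction: the cones must open somewhere. On the other hand, the light-cone theorem of Choquet-Bruhat, Chru\'sciel and Mart\'{\i}n-Garc\'{\i}a \cite{CCM} (see also \cite{G}) obtains rigidity from the Raychaudhuri equation. We use that idea for the astrometric velocity. It does not apply to the Fermi velocity, which is defined along spacelike geodesics, where the energy condition gives no sign to the Ricci term.

The paper is organized in two parts.
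\begin{itemize}
\item Sections \ref{sec3} and \ref{sec4} treat spacelike and lightlike simultaneity. Each begins with the curved version of (\ref{sr1}) or (\ref{sr2}). These formulas answer the question of \cite{B07,B11}, but they are short consequences of the known theory of Jacobi propagators \cite{Synge,Vines,KK}. The main result is the comparison Theorem \ref{thF}, and Theorem \ref{thA} is its lightlike analogue.
\item Section \ref{sec5} deduces the characterizations of special relativity. Section \ref{sec6} shows by examples that the energy condition and the non-radial motions are needed, and that $\sqrt2$ is optimal.
\end{itemize}

\section{Preliminaries}

Spacetimes $(\mathcal M,g)$ are 4-dimensional and $C^\infty$, with signature $(-,+,+,+)$, and the speed of light is $1$. We fix a cosmological constant $\Lambda$ and put $P:=\Ric-\Lambda g$. The \textit{strong energy condition} is $P(X,X)\ge0$ for all timelike $X$, and \textit{vacuum} means $P=0$. Statements about flatness refer to $\Lambda=0$.

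An observer is a timelike curve $\beta:I\to\mathcal M$, parameterized by proper time $\tau$ in an open interval $I$. Its 4-velocity is $U$, and $\pi$ is the orthogonal projection onto $U^\perp$. We recall the definitions of \cite{B07}. Write the world line of a test particle as $\exp_\beta W$, with $W$ a vector field along $\beta$. Let $U'$ be the 4-velocity of the particle, and let $\Pi$ be parallel transport back to $\beta$ along the geodesic $t\mapsto\exp(tW)$.
\begin{itemize}
\item If $W=S\in U^\perp$, then $\VK\in U^\perp$ is defined by $\Pi U'\propto U+\VK$, and $\VF:=\pi\nabla_US$.
\item If $W=\So-\|\So\|U$ with $\So\in U^\perp$, then $\VS\in U^\perp$ is defined by $\Pi U'\propto U+\VS$, and $\VA:=\pi\nabla_U\So$.
\end{itemize}

Given $w\in T_p\mathcal M$, the \textit{Jacobi propagators} are the endomorphisms $A,B$ of $T_p\mathcal M$ such that $\Pi J(1)=AJ(0)+BJ'(0)$ for every Jacobi field $J$ along $\alpha(t)=\exp_p(tw)$. They depend only on $w$ and on the curvature along $\alpha$, and they are the identity if that curvature vanishes. The map $B$ is invertible unless $\alpha(1)$ is conjugate to $p$.

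If $p$ and $w$ depend on a parameter, the geodesics $\alpha$ form a variation whose Jacobi field has initial data $\dot p$, $\dot w$ (a covariant derivative). Since $g(J,\alpha')$ is affine in $t$, the point $q=\exp_pw$ satisfies the standard identities
\begin{equation}\label{var}
\Pi\dot q=A\dot p+B\dot w,\qquad g(\Pi\dot q,w)=g(\dot p,w)+g(\dot w,w).
\end{equation}

Let $E_1,E_2,E_3$ be a Fermi--Walker transported orthonormal frame of $U^\perp$. For $x\in\mathbb R^3$ put $\rho:=\|x\|$ and
\[
\Phi(\tau,x):=\exp_{\beta(\tau)}(x^iE_i),\qquad\Psi(\tau,x):=\exp_{\beta(\tau)}(x^iE_i-\rho U).
\]

\begin{definition}
Let $D\subset I\times\mathbb R^3$ be an open set containing the \textbf{axis} $I\times\{0\}$, such that $(\tau,tx)\in D$ whenever $(\tau,x)\in D$ and $0\le t\le1$. Let $D^*$ be $D$ minus the axis. We call $D$ a \textbf{Fermi domain} if $\Phi$ is a local diffeomorphism on $D$ and the slices of constant $\tau$ are spacelike. We call it an \textbf{optical domain} if $\Psi$ is a local diffeomorphism on $D^*$.
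\end{definition}

We also write $g$ for the pulled-back metric. In a Fermi domain it equals the Minkowski metric $\eta$ on the axis. The radial field $\partial_\rho=(x^i/\rho)\partial_i$ satisfies $\Pi\partial_\rho=w/\rho$. So the second identity in (\ref{var}) gives, on $D^*$,
\begin{equation}\label{gauss}
g(\partial_\rho,\cdot)=\dd\rho\quad\text{(Fermi domain)},\qquad g(\partial_\rho,\cdot)=\dd\tau\quad\text{(optical domain)}.
\end{equation}
In both cases $\dd\tau$ is nonzero on timelike vectors. A test particle is therefore a timelike curve $(\tau,x(\tau))$, and its Fermi or astrometric velocity is $\dot x^iE_i$.

To compare two observers $\beta$, $\bar\beta$ in spacetimes $(\mathcal M,g)$, $(\bar{\mathcal M},\bar g)$, we take a set $D$ that is a domain of the same type for both. Bars denote objects of the second spacetime. By (\ref{gauss}),
\begin{equation}\label{gauge}
h:=g-\bar g\quad\text{satisfies}\quad h(\partial_\rho,\cdot)=0.
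\end{equation}
Our hypothesis on the matter will be
\begin{equation}\label{energy}
P(X,X)\ge\bar P(X,X)\quad\text{for every $g$-timelike vector }X.
\end{equation}
If $\bar g$ is vacuum, this is the strong energy condition for $g$.

\section{Speed limits in the framework of spacelike simultaneity}\label{sec3}

\subsection{Fermi relative velocity and its range}

We first extend (\ref{sr1}) to curved spacetimes.

\begin{proposition}\label{prF}
Consider a test particle in a Fermi domain, and let $A,B$ be the propagators for $w=S$. Suppose that $B$ is invertible, as it is in a convex normal neighborhood. Put $Y_0:=B^{-1}AU$ and $Y_1:=B^{-1}(U+\VK)$. Then
\begin{equation}\label{forF}
\VF=\frac{g(S,\nabla_UU)-g(Y_0,U)}{-g(Y_1,U)}\,\pi Y_1-\pi Y_0.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{var}), $\nabla_US=\lambda Y_1-Y_0$ for some scalar $\lambda$. The space $BU^\perp$ is the transported tangent space of the slice, so it is spacelike and does not contain $U+\VK$. Hence $g(Y_1,U)\ne0$. The identity $g(\nabla_US,U)=-g(S,\nabla_UU)$ then determines $\lambda$, and we apply $\pi$.
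\end{proof}

\begin{definition}
The \textbf{Fermi range} at $z\in D$ is the set of Fermi velocities of all test particles through $z$, that is,
\[
\mathcal F(z):=\{v\in\mathbb R^3:\ g_z(\partial_\tau+v,\partial_\tau+v)<0\}.
\]
\end{definition}

Since the slices are spacelike, $\mathcal F(z)$ is a nonempty open solid ellipsoid. By (\ref{gauss}), the supremum of its radial components is the lapse $N:=(-g(\dd\tau,\dd\tau))^{-1/2}$. An inclusion of ranges gives a sign to $h$.

\begin{lemma}\label{sign}
If $z\in D^*$ and $\mathcal F(z)\subset\bar{\mathcal F}(z)$, then $h_z(X,X)\ge0$ for every $\bar g$-timelike $X$. If the ranges are equal, then $g_z=\bar g_z$.
\end{lemma}

\begin{proof}
The inclusion says that $g$-timelike vectors are $\bar g$-timelike. Since $\partial_\rho$ is spacelike, $X'=X+t\partial_\rho$ is $\bar g$-lightlike for some $t$. Then $X'$ is not $g$-timelike, and (\ref{gauge}) gives $h(X,X)=h(X',X')=g(X',X')\ge0$. If the ranges are equal, we can exchange the metrics, so the quadratic form $h_z$ vanishes on an open cone.
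\end{proof}

\subsection{Comparison theorem}

A \textit{double cone of speed} $c>0$ is a set $\{(\tau,x):\rho+c|\tau-\tau_0|\le r\}$ with $r>0$.

\begin{theorem}\label{thF}
Let $D$ be a Fermi domain for $\beta$ and $\bar\beta$. Suppose that (\ref{energy}) holds on $D$ and that $\mathcal F(z)\subset\bar{\mathcal F}(z)$ for all $z\in D$. Then:
\begin{itemize}
\item[(a)] $g=\bar g$ in a neighborhood of the axis;
\item[(b)] $g=\bar g$ on every double cone $K\subset D$ of speed $c\le\sqrt2\,\min_K\bar N$;
\item[(c)] if $P=\bar P$, in particular if both metrics are vacuum, then $g=\bar g$ on $D$.
\end{itemize}
\end{theorem}

The idea is to integrate (\ref{energy}) against test functions for which, after integration by parts, the leading term has the opposite sign by Lemma \ref{sign}. We assume the hypotheses of the theorem for the rest of this section. We use the coordinates $(x^0,x^i)=(\tau,x)$, their Lebesgue measure, and the Euclidean norm $|\cdot|$ of components.

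The tensor $P$ is a polynomial in $g$, $g^{-1}$, $\partial g$ and $\partial^2g$, and we have $g^{-1}-\bar g^{-1}=-g^{-1}h\bar g^{-1}$. Subtracting the two polynomials one factor at a time, we obtain the exact identity
\begin{equation}\label{L}
\begin{split}
2(P-\bar P)_{\mu\nu}=(Lh)_{\mu\nu}:={}&\bar g^{\alpha\kappa}\bigl(\partial_\alpha\partial_\mu h_{\nu\kappa}+\partial_\alpha\partial_\nu h_{\mu\kappa}-\partial_\alpha\partial_\kappa h_{\mu\nu}-\partial_\mu\partial_\nu h_{\alpha\kappa}\bigr)\\
&+(L_1h)_{\mu\nu}.
\end{split}
\end{equation}
Here $L_1$ is a linear first-order operator with smooth coefficients on $D$. These coefficients depend on both metrics, which are fixed throughout. The principal symbol of $L$ at a covector $\xi$ acts on symmetric forms $k$ by
\begin{equation}\label{symbol}
(\sigma_\xi k)(X,X)=2\xi(X)k(\xi^\sharp,X)-\bar g(\xi,\xi)k(X,X)-\xi(X)^2\tr k,
\end{equation}
where $\sharp$ and $\tr$ refer to $\bar g$. We write $T\cdot k:=T^{\mu\nu}k_{\mu\nu}$. By (\ref{energy}), $T\cdot Lh\ge0$ whenever $T$ is a positive combination of tensors $X\otimes X$ with $X$ $g$-timelike.

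For $z\in D^*$, let $\mathcal C_z$ be the cone of symmetric forms $k$ that are nonnegative on $\bar g_z$-timelike vectors and satisfy $k(e,\cdot)=0$ with $e=\partial_\rho$. For $z$ on the axis, we require $k(e,\cdot)=0$ for some unit vector $e\in\mathbb R^3$ instead. By Lemma \ref{sign}, $h_z\in\mathcal C_z$ for all $z\in D$.

\begin{lemma}\label{alg}
Let $0\ne k\in\mathcal C_z$, and complete $e$ to a $\bar g$-orthonormal basis $n,e,e_1,e_2$ with $n$ timelike. Put $f:=k(n,n)$ and $m:=k(e_1,e_1)+k(e_2,e_2)$. Then $\lambda_1f+\lambda_2m>0$ whenever $0<2\lambda_2<\lambda_1$.
\end{lemma}

\begin{proof}
The polynomial $v\mapsto k(n+v,n+v)$ is nonnegative on the closed unit disc of $\mathrm{span}(e_1,e_2)$. It is not identically zero, because it determines $k$. Its mean on the circle of radius $t\in[0,1]$ is $f+t^2m/2$. So $f$ and $f+m/2$ are nonnegative and not both zero. Finally, $\lambda_1f+\lambda_2m=(\lambda_1-2\lambda_2)f+2\lambda_2(f+m/2)$.
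\end{proof}

The set $\{(z,k):k\in\mathcal C_z,\ |k|=1\}$ is closed, so its part over a compact subset of $D$ is compact. This has the following consequence.
\begin{itemize}
\item[($*$)] Let $\ell_z$ be a linear functional on symmetric forms that depends continuously on $z$. If $\ell_{z_0}>0$ on $\mathcal C_{z_0}\setminus\{0\}$, then there is $c_0>0$ such that $\ell_z(h_z)\ge c_0|h_z|$ for all $z$ near $z_0$.
\end{itemize}

The next lemma is part (a) of the theorem.

\begin{lemma}\label{axis}
The tensor $h$ vanishes near each point $z_0=(\tau_0,0)$ of the axis.
\end{lemma}

\begin{proof}
If $X$ is a constant $\eta$-timelike vector, then $h(X,X)$ is nonnegative near the axis and zero on it. Hence $\partial h=0$ on the axis. So $h=O(\rho^2)$ and $\partial h=O(\rho)$ near $z_0$.

Take
\[
T:=\frac16\sum_{i,\pm}(4\partial_0\pm\sqrt3\,\partial_i)^{\otimes2}=16\,\partial_0\otimes\partial_0+\sum_i\partial_i\otimes\partial_i.
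\]
Then $T\cdot Lh\ge0$ near $z_0$. Let $L_0$ be the second-order part of (\ref{L}) with $\eta$ in place of $\bar g$. Put $f:=h_{00}$ and $m:=h_{ii}$, with summation over repeated spatial indices, and let $\Delta$ be the Laplacian in $x$. Then
\begin{align*}
(L_0h)_{00}&=2\partial_0\partial_ih_{0i}-\Delta f-\partial_0^2m,\\
(L_0h)_{ii}&=-(L_0h)_{00}+2(\partial_i\partial_jh_{ij}-\Delta m),
\end{align*}
and therefore
\begin{equation}\label{TL}
T\cdot L_0h=15\bigl(2\partial_0\partial_ih_{0i}-\Delta f-\partial_0^2m\bigr)+2\bigl(\partial_i\partial_jh_{ij}-\Delta m\bigr).
\end{equation}

For small $\varepsilon>0$ define
\[
y:=\max\{\varepsilon^2-(\tau-\tau_0)^2-\rho,\ 0\},\qquad\varphi:=\rho^{-2}y^3.
\]
The function $\varphi$ is $C^2$ off the axis, and $\rho\le\varepsilon^2$, $|\tau-\tau_0|\le\varepsilon$ on its support. We have
\[
\omega:=\varphi_{\rho\rho}=6\rho^{-4}y(y+\rho)^2,\qquad
\frac{\varphi_\rho}{\rho}=-\theta\omega,\qquad
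\theta:=\frac{2y^2+3\rho y}{6(y+\rho)^2}\in\Bigl[0,\frac13\Bigr].
\]
Moreover,
\begin{gather*}
\varphi_\tau=-6(\tau-\tau_0)\rho^{-2}y^2,\qquad
\varphi_{\tau\rho}=12(\tau-\tau_0)\rho^{-3}y(y+\rho),\\
\varphi_{\tau\tau}=24(\tau-\tau_0)^2\rho^{-2}y-6\rho^{-2}y^2.
\end{gather*}
So, with constants $C$ independent of $\varepsilon$,
\begin{equation}\label{est}
\varphi+|\partial\varphi|\le C\rho\,\omega,\qquad|\partial^2\varphi|\le C\omega,\qquad|\varphi_{\tau\tau}|\le C\varepsilon^2\omega.
\end{equation}

We integrate $\varphi\,T\cdot Lh$ by parts on $\{\rho>\delta\}$ and let $\delta\to0$. The boundary integrand is $O(\delta^{-1})$ on a set of measure $O(\delta^2)$, so it does not contribute. The function $\omega|h|=O(\rho^{-2})$ is integrable. Since $\varphi$ is radial in $x$, condition (\ref{gauge}) gives
\[
h_{0i}\,\partial_0\partial_i\varphi=0,\qquad h_{ij}\,\partial_i\partial_j\varphi=-\theta\omega m,
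\]
and $\Delta\varphi=(1-2\theta)\omega$. The coefficients of $L-L_0$ are smooth, and those of second order are $O(\rho)$. By (\ref{est}), this operator and the term with $\varphi_{\tau\tau}$ contribute at most $C\varepsilon^2\int\omega|h|$. Thus (\ref{TL}) yields
\[
0\le\int\varphi\,T\cdot Lh\le-\int\omega\bigl[15(1-2\theta)f+2(1-\theta)m\bigr]+C\varepsilon^2\int\omega|h|.
\]
The bracket is a convex combination of $15f+2m$ and $5f+\frac43m$. By Lemma \ref{alg} with $n=\partial_0$, both functionals are positive on $\mathcal C_{z_0}\setminus\{0\}$. By ($*$), the bracket is at least $c_0|h|$ in a fixed neighborhood of $z_0$. For small $\varepsilon$ we conclude that $\int\omega|h|=0$. So $h=0$ on $\{y>0\}$.
\end{proof}

Next we carry the equality $g=\bar g$ across a hypersurface.

\begin{lemma}\label{cross}
Let $\phi$ be smooth near $z_0\in D^*$, and suppose that $\xi:=\dd\phi_{z_0}$ satisfies $\xi(\partial_\rho)=1$. Suppose that $h=0$ at the points near $z_0$ where $\phi<\phi(z_0)$. Then $h=0$ near $z_0$ in each of the following cases:
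\begin{itemize}
\item[(i)] $\xi^\sharp=\partial_\rho+bn$, where $n\perp\partial_\rho$ is a $\bar g$-unit timelike vector and $0\le b<\sqrt2$;
\item[(ii)] $P=\bar P$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find a constant symmetric tensor $T$ such that
\begin{equation}\label{mult}
T\cdot Lh\ge0\ \text{ near }z_0,\qquad T\cdot\sigma_\xi k<0\ \text{ for all }k\in\mathcal C_{z_0}\setminus\{0\}.
\end{equation}

In case (i) we use the notation of Lemma \ref{alg}. For $s^2+t^2<1$, let $T$ be the mean of $X\otimes X$ over the four vectors $n+se\pm te_1$, $n+se\pm te_2$. By continuity $h(z_0)=0$, so these vectors, extended with constant components, are $g$-timelike near $z_0$. This gives the first condition. We have $\xi(X)=s-b$, $\bar g(\xi,\xi)=1-b^2$ and $\tr k=m-f$. So (\ref{symbol}) gives
\begin{align*}
T\cdot\sigma_\xi k&=2(s-b)bf-(1-b^2)\bigl(f+\tfrac12t^2m\bigr)-(s-b)^2(m-f)\\
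&=-(1-s^2)\bigl(f+\tfrac12Q(s,t)\,m\bigr),
\end{align*}
where
\[
Q(s,t):=\frac{2(s-b)^2+t^2(1-b^2)}{1-s^2}.
\]
By Lemma \ref{alg}, we need a point of the open unit disc where $0<Q<1$. Since $Q$ is continuous and $Q(s,0)\to+\infty$ as $s\to-1$, it suffices to find one where $Q<1$. If $b<1$, then $Q(b,0)=0$. If $b=1$, then $Q(\frac12,0)=\frac23$. If $1<b<\sqrt2$, then
\[
Q(1/b,t)\longrightarrow b^2-1<1\qquad\text{as }t^2\uparrow1-b^{-2}.
\]

In case (ii) we have $Lh=0$, so the first condition holds for every $T$. If $\xi$ is lightlike, then (i) applies with $b=1$. Otherwise $\sigma_\xi$ is injective on the space of forms with $k(e,\cdot)=0$. Indeed, by (\ref{symbol}), $\sigma_\xi k=0$ forces $k$ to vanish on $\ker\xi$, which is a complement of $e$. Hence every linear functional on this space has the form $k\mapsto T\cdot\sigma_\xi k$. We choose the functional $-(3f+m)$, in any basis as in Lemma \ref{alg}. This proves (\ref{mult}).

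Now fix a small ball about $z_0$, and put
\[
\psi(z):=\phi(z)-\phi(z_0)+|z-z_0|^2,\qquad y:=\max\{\varepsilon-\psi,\ 0\}.
\]
On $\supp h$ we have $\psi\ge|z-z_0|^2$. So on $\supp h\cap\supp y$ we have $y\le\varepsilon$ and $|z-z_0|^2\le\varepsilon$. For small $\varepsilon$, integration by parts on the ball has no boundary terms, and
\[
0\le\int y^3\,T\cdot Lh\le6\int y\,T\cdot\sigma_{\dd\psi}h+C\int y^2|h|\le(-6c_0+C\varepsilon)\int y|h|.
\]
The last step uses (\ref{mult}), ($*$) and $\dd\psi_{z_0}=\xi$. The constants do not depend on $\varepsilon$. So, for small $\varepsilon$, $h=0$ on the neighborhood $\{y>0\}$ of $z_0$.
\end{proof}

It remains to sweep the domain by hypersurfaces. This step, and the convexification of $\phi$ above, are borrowed from the classical proofs of Holmgren's uniqueness theorem.

\begin{proof}[Proof of Theorem \ref{thF}]
Part (a) is Lemma \ref{axis}.

(b) Let $K=\{\rho+c|\tau-\tau_0|\le r\}$, and suppose that $h\not\equiv0$ on $K$. Then $h\neq0$ at some interior point. For small $\varepsilon>0$, the function
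\[
\phi:=\rho+c\sqrt{(\tau-\tau_0)^2+\varepsilon^2}
\]
therefore has a minimum less than $r$ on the compact set $K\cap\supp h$. It is attained at an interior point $z_0$ of $K$, which is off the axis by (a). The gradient of $\rho$ is $\partial_\rho$. The gradient of $\tau$ is timelike and orthogonal to $\partial_\rho$, with length $1/\bar N$. So case (i) of Lemma \ref{cross} holds with $b=|\phi_\tau|/\bar N<c/\bar N\le\sqrt2$. This contradicts $z_0\in\supp h$.

(c) Suppose that $(\tau_1,x_1)\in\supp h$, so that $x_1\ne0$. Off the axis, define
\[
\phi:=\rho+M\Bigl((\tau-\tau_1)^2+\Bigl\|\frac x\rho-\frac{x_1}{\|x_1\|}\Bigr\|^2\Bigr).
\]
As $M\to\infty$, the closure $K$ of $\{\phi\le\|x_1\|\}$ shrinks to the segment from $(\tau_1,0)$ to $(\tau_1,x_1)$. So $K\subset D$ for large $M$. By (a), the nonempty compact set $K\cap\supp h$ avoids the axis. Since $\partial_\rho\phi=1$, case (ii) of Lemma \ref{cross} gives a contradiction at a point where $\phi$ is minimal on this set.
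\end{proof}

\section{Speed limits in the framework of lightlike simultaneity}\label{sec4}

\subsection{Astrometric relative velocity and its range}

The following formula extends (\ref{sr2}). Its tangential component is equivalent to the position drift formula of Korzy\'nski and Kopi\'nski \cite{KK}.

\begin{proposition}\label{prA}
Consider a test particle with $\So\ne0$ in an optical domain, and let $A,B$ be the propagators for $W=\So-\|\So\|U$. Then
\begin{equation}\label{forA}
\VA=\|\So\|\nabla_UU+\frac{\pi B^{-1}(U+\VS)}{1+g\left(\VS,\So/\|\So\|\right)}-\pi B^{-1}AU.
\end{equation}
\end{proposition}

\begin{proof}
The map $B$ preserves $g(\cdot,W)$ by (\ref{var}), and it is injective on $W^\perp$ because $\Psi$ is a local diffeomorphism. So it is invertible. By (\ref{var}), $\lambda(U+\VS)=AU+B\nabla_UW$ for some $\lambda$. Since $W$ is lightlike, the product with $W$ gives $\lambda\bigl(\|\So\|+g(\VS,\So)\bigr)=\|\So\|$. Finally, $\VA=\pi\nabla_UW+\|\So\|\nabla_UU$.
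\end{proof}

\begin{definition}
In an optical domain, the \textbf{astrometric range} at $z\in D^*$ is the set of astrometric velocities of all test particles through $z$, that is,
\[
\mathcal A(z):=\{v\in\mathbb R^3:\ g_z(\partial_\tau+v,\partial_\tau+v)<0\}.
\]
\end{definition}

By (\ref{gauss}), it is an open solid paraboloid with axis parallel to the line of sight.

\begin{lemma}\label{signA}
If $\mathcal A(z)\subset\bar{\mathcal A}(z)$, then $h_z$ is positive semidefinite. If the ranges are equal, then $g_z=\bar g_z$.
\end{lemma}

\begin{proof}
If $\dd\tau(X)\ne0$, then $X+t\partial_\rho$ is $\bar g$-lightlike for some $t$, by (\ref{gauss}). As in Lemma \ref{sign}, $h(X,X)\ge0$. Such vectors $X$ are dense. For the second claim, exchange the metrics.
\end{proof}

\subsection{Comparison theorem}

In this framework the conclusion always holds on the whole domain.

\begin{theorem}\label{thA}
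Let $D$ be an optical domain for $\beta$ and $\bar\beta$. If (\ref{energy}) holds on $D^*$ and $\mathcal A(z)\subset\bar{\mathcal A}(z)$ for all $z\in D^*$, then $g=\bar g$ on $D^*$.
\end{theorem}

\begin{proof}
We use polar coordinates $(\tau,\rho,\vartheta^1,\vartheta^2)$ and work on a compact segment $0\le\rho\le\rho_1$ of an arbitrary ray. A prime denotes $\partial_\rho$.

Write the angular block of $g$ as $\rho^2G$. The matrix $G$ is smooth and positive definite up to $\rho=0$, where it is the round metric. With $M:=G^{-1}G'$, the Raychaudhuri equation reads
\begin{equation}\label{ray}
-2\Ric(\partial_\rho,\partial_\rho)=\rho^{-2}\bigl(\rho^2(\log\det G)'\bigr)'+\tfrac12\tr M^2.
\end{equation}
Put $Z:=G-\bar G$ and $\ell:=\log\det G-\log\det\bar G$. By Lemma \ref{signA}, $Z\ge0$. Hence $\ell\ge0$ and $|Z|\le C\ell$ on the segment. By continuity, (\ref{energy}) holds for the lightlike vector $\partial_\rho$. Since $M-\bar M=G^{-1}(Z'-Z\bar M)$, we get
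\[
(\rho^2\ell')'\le-\tfrac12\rho^2\tr\bigl((M+\bar M)(M-\bar M)\bigr)=\rho^2\tr(C_1Z'+C_2Z),
\]
with smooth matrices $C_1,C_2$. Integrate from $0$ to $\rho$, treating the term with $Z'$ by parts. This gives $\rho^2\ell'\le C\rho^2\ell^*$, where $\ell^*(\rho):=\max_{[0,\rho]}\ell$. Since $\ell(0)=0$, it follows that $\ell^*(\rho)\le C\int_0^\rho\ell^*$. By Gronwall's inequality, $\ell=0$, and so $Z=0$.

A semidefinite form annihilates every vector on which its quadratic form vanishes. Thus $h=H\,\dd\tau^2$ on $D^*$, with $H\ge0$. On each ray, $H$ is smooth up to $\rho=0$, and $H(0)=0$.

We now use the familiar linearity of the Ricci tensor under such Kerr--Schild perturbations \cite{X}, and derive the one component we need. The gradient of $\tau$ is $\partial_\rho$, so its Hessian is $K_{\mu\nu}=\frac12g'_{\mu\nu}$, and $K_{\rho\nu}=0$. Put $j:=\sqrt{|\det g|}=\rho^2\sqrt{\det G}$, which is the same for both metrics. The Ricci identity gives
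\[
\Ric(\partial_\rho,\partial_\tau)=j^{-1}\partial_\mu(jK^\mu{}_\tau)-\tfrac12K^{\mu\nu}\partial_\tau g_{\mu\nu}-\partial_\tau K^\mu{}_\mu.
\]
From $g^{\mu\nu}=\bar g^{\mu\nu}-H\delta^\mu_\rho\delta^\nu_\rho$ we get
\[
K^\mu{}_\nu=\bar K^\mu{}_\nu+\tfrac12H'\delta^\mu_\rho\delta^\tau_\nu,\qquad K^{\mu\nu}=\bar K^{\mu\nu}+\tfrac12H'\delta^\mu_\rho\delta^\nu_\rho.
\]
Since $g_{\rho\rho}=0$ and $\bar K^{\tau\tau}=\bar K_{\rho\rho}=0$, only the first term of the Ricci identity differs between the two metrics. Together with (\ref{gauge}) and (\ref{ray}), this gives
\[
(P-\bar P)(\partial_\rho,\partial_\tau)=\frac{(jH')'}{2j},\qquad(P-\bar P)(\partial_\rho,\partial_\rho)=0.
\]
The vector $\partial_\tau-t\partial_\rho$ is $g$-timelike for large $t$. Inserting it in (\ref{energy}) and letting $t\to+\infty$, we find $(jH')'\le0$. Since $j(0)=0$ and $H(0)=0$, this implies $H\le0$. So $H=0$.
\end{proof}

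\section{Special relativity}\label{sec5}

From now on $\Lambda=0$. Given $\beta$, with $\nabla_UU=a^i(\tau)E_i$, let $\bar\beta$ be an observer in Minkowski spacetime with the same components $a^i(\tau)$. It is obtained by solving the linear Fermi--Walker equations. Its metric in Fermi coordinates is $-(1+a\cdot x)^2\dd\tau^2+\dd x^2$. So $D$ is a Fermi domain for $\bar\beta$ if $1+a\cdot x>0$ on it, and $D$ is always an optical domain for $\bar\beta$.

As the test particle varies, $\VK$ and $\VS$ fill the open unit ball. By (\ref{sr1}) and (\ref{sr2}), the ranges $\bar{\mathcal F}$ and $\bar{\mathcal A}$ are described by
\begin{gather}
\|\VF\|<1+g(S,\nabla_UU),\label{lim1}\\
\|V\|+g\left(V,\So/\|\So\|\right)<1,\quad\text{where }V:=\VA-\|\So\|\nabla_UU.\label{lim2}
\end{gather}

The relations of \cite{B07} characterize flatness without any energy condition.

\begin{proposition}
Relation (\ref{sr1}) holds for all test particles in a Fermi domain if and only if the domain is flat. The same is true of (\ref{sr2}) in an optical domain.
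\end{proposition}

\begin{proof}
If the domain is flat, then $A$ and $B$ are the identity in (\ref{forF}) and (\ref{forA}). Conversely, (\ref{sr1}) implies that $1+a\cdot x$ never vanishes, because $\mathcal F$ is open. So it is positive, and $\mathcal F=\bar{\mathcal F}$. Likewise (\ref{sr2}) implies $\mathcal A=\bar{\mathcal A}$. Now apply Lemmas \ref{sign} and \ref{signA}.
\end{proof}

Under the strong energy condition, the speed limits alone suffice.

\begin{corollary}\label{flat}
Let $\beta$ be an observer in a spacetime with $\Ric(X,X)\ge0$ for all timelike $X$.
\begin{itemize}
\item[(a)] Suppose that all test particles in a Fermi domain $D$ obey (\ref{lim1}). Then the metric is flat near $\beta$, and on every double cone $K\subset D$ of speed at most $\sqrt2\,\min_K(1+a\cdot x)$. If $\Ric=0$, it is flat on all of $D$.
\item[(b)] If all test particles in an optical domain obey (\ref{lim2}), the whole domain is flat.
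\end{itemize}
\end{corollary}

\begin{proof}
Inequality (\ref{lim1}) gives $1+a\cdot x>0$ and $\mathcal F\subset\bar{\mathcal F}$. Inequality (\ref{lim2}) gives $\mathcal A\subset\bar{\mathcal A}$. Apply Theorems \ref{thF} and \ref{thA}.
\end{proof}

If $\beta$ is geodesic, (\ref{lim1}) is $\|\VF\|<1$ and the bound on the speed of the cones is $\sqrt2$. If moreover $D=\mathbb R\times\{\rho<r\}$, these cones cover $D$, so all of $D$ is flat. In vacuum the comparison works in both directions.

\begin{corollary}\label{vac}
Let $D$ be a Fermi domain of a geodesic observer in a Ricci-flat spacetime. If the curvature is nonzero somewhere in $D$, then some test particle in $D$ has Fermi speed greater than $1$, and some light ray in $D$ has Fermi speed less than $1$.
\end{corollary}

\begin{proof}
If no particle has speed greater than $1$, each open set $\mathcal F(z)$ lies in the open unit ball, and $D$ is flat by Corollary \ref{flat}. If no light ray has speed less than $1$, then $g_z(\partial_\tau+v,\partial_\tau+v)$ has no zero on the connected set $D\times\{\|v\|<1\}$. It is negative over the axis, hence everywhere. So $\bar{\mathcal F}\subset\mathcal F$, and $D$ is flat by Theorem \ref{thF}(c) with the metrics exchanged.
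\end{proof}

\section{Examples in general relativity}\label{sec6}

In these examples the observer is geodesic. The superscripts rad and tng denote components parallel and orthogonal to the relative position.

\subsection{De Sitter spacetime}

For constant curvature $\kappa^2$ and $w=S$, the propagators are $A=\cos\kappa\rho$ and $B=\sin(\kappa\rho)/(\kappa\rho)$ on $S^\perp$, and both fix $S$. For $\kappa\rho<\pi/2$, formula (\ref{forF}) gives
\[
\VF=\cos(\kappa\rho)\,\VK^{\mathrm{rad}}+\kappa\rho\cot(\kappa\rho)\,\VK^{\mathrm{tng}}.
\]
So all Fermi velocities are subluminal, as found for radial motion in \cite{KR,BHK}. Regarded as a solution with $\Lambda=0$, this spacetime satisfies the null, weak and dominant energy conditions. None of them can therefore replace the strong one in Corollary \ref{flat}(a).

\subsection{Einstein static universe}

The metric $-\dd\tau^2+\dd\rho^2+\sin^2\!\rho\,\dd\Omega^2$, with $\rho<\pi$, satisfies the strong energy condition. Here
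\[
\VF=\VK^{\mathrm{rad}}+\frac{\rho}{\sin\rho}\,\VK^{\mathrm{tng}}.
\]
Radial motions obey (\ref{sr1}) exactly, and the superluminal velocities required by Corollary \ref{flat} are non-radial. So the hypothesis of that corollary cannot be restricted to radial motion.

\subsection{Optimality of the speed $\sqrt2$}

\begin{proposition}\label{sharp}
Let $c_1>\sqrt2$. There is a smooth spacetime satisfying the strong energy condition, with a geodesic observer and a Fermi domain $D$, such that all Fermi velocities in $D$ are subluminal and $D$ contains a non-flat double cone of speed $c_1$.
\end{proposition}

\begin{proof}
Fix $c$ with $\sqrt2<c<c_1$, and let $D:=\{\tau<0,\ \rho<r\}$, with $r<1$ to be chosen. Put $\zeta:=\rho+c\tau$. Let $F:=e^{-1/\zeta}$ where $\zeta>0$, and $F:=0$ elsewhere. With $k:=\dd\rho^2-\eta$, define
\[
g:=\eta+Fk=\dd\rho^2+(1-F)\bigl(-\dd\tau^2+\rho^2\dd\Omega^2\bigr).
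\]
This metric equals $\eta$ near each point of the axis, so it is smooth. The radial lines are unit-speed geodesics orthogonal to the axis, and $D$ is a Fermi domain for the axis. The range is given by $\|v^{\mathrm{rad}}\|^2<(1-F)(1-\|v^{\mathrm{tng}}\|^2)$, so it lies in the open unit ball.

Where $\zeta\le0$, the curvature vanishes. Where $\zeta>0$, we have $\zeta<\rho<r$. There, in Cartesian components, $\partial k$ and $\partial^2\zeta$ are $O(\zeta^{-1})$, and $\partial^2k=O(\zeta^{-2})$. With $\xi:=\dd\zeta$, it follows that
\[
\partial g=O(F\zeta^{-2}),\qquad\partial_\mu\partial_\nu g=F\zeta^{-4}\bigl(\xi_\mu\xi_\nu k+O(\zeta)\bigr).
\]
The nonlinear terms of the Ricci tensor are $O(F^2\zeta^{-4})$, and $F\le\zeta$. Hence
\[
2\Ric=F\zeta^{-4}\bigl(\sigma_\xi k+O(\zeta)\bigr),
\]
where $\sigma_\xi$ is (\ref{symbol}) for $\bar g=\eta$, and all constants depend only on $c$.

Let $X=\partial_\tau+v$ be $g$-timelike, and let $s$ be the radial component of $v$. Then $\|v\|<1$, so $k(X,X)=1-\|v^{\mathrm{tng}}\|^2\ge s^2$. Also $\xi(X)=s+c$, $k(\xi^\sharp,X)=-c$ and $\tr k=-3$. Therefore
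\begin{align*}
(\sigma_\xi k)(X,X)&\ge-2c(s+c)+(c^2-1)s^2+3(s+c)^2\\
&=(c^2+2)s^2+4cs+c^2\ \ge\ \frac{c^2(c^2-2)}{c^2+2}>0.
\end{align*}
For small $r$ we get $\Ric(X,X)>0$ wherever $\zeta>0$. So the strong energy condition holds on $D$.

Finally, choose $0<r_1<r$ and $-r_1/c<\tau_0<-r_1/c_1$. The double cone $\{\rho+c_1|\tau-\tau_0|\le r_1\}$ lies in $D$, and $\zeta>0$ near its equator.
\end{proof}

\section{Discussion and comments}

\begin{itemize}
\item Superluminal Fermi velocities are not specific to expanding universes. By Corollary \ref{vac} they occur for freely falling observers outside a static star, and in a Fermi domain that meets a gravitational wave which has not yet reached the observer. No particle overtakes light: the comparison is with the speed of light at the observer.
\item The comparison metric need not be flat. By Theorems \ref{thF}(c) and \ref{thA}, the light cones of two distinct vacuum metrics with the same $\Lambda$ are never nested, in the same order, throughout a Fermi or optical domain.
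\item The region of rigidity in Corollary \ref{flat}(a) is larger than the causal diamond of the observer. Its limiting speed $\sqrt2$ is not a signal speed. It is the threshold beyond which the symbol (\ref{symbol}) allows a perturbation that narrows the cones and satisfies the strong energy condition.
\end{itemize}

Two questions are not settled here. We give no lower bound for the excess of the Fermi speed over $1$ in terms of the curvature. We also do not know whether, in vacuum, a bound on radial speeds alone forces flatness.

\end{document}
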